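\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}
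\DeclareMathOperator{\Inv}{Inv}

\title{Non-symmetric shift operators from a Bezoutian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Horssen and van Pruijssen showed that every linear character of the finite Weyl group gives rise to forward and backward shift operators for the non-symmetric Heckman--Opdam and Macdonald--Koornwinder polynomials. We give a short proof of their theorem, shift factors included, which treats both families at once. The operators are obtained by letting the Bezoutian determinant of the basic invariants act on the two sides of a symmetrizer multiplied by a rational function. As a by-product, we prove the factorization that these authors conjectured in the Heckman--Opdam case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Shift operators change the root multiplicity of the orthogonal polynomials attached to a root system. Opdam \cite{Opd89} used them to prove Macdonald's constant term conjectures at $q=1$. Heckman \cite{Hec91} then derived them from Dunkl-type operators, and Cherednik \cite{Che95} found their $q$-analogs. All of these act on symmetric polynomials.

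The non-symmetric theory is recent. Opdam and Toledano Laredo \cite{OTL24} announced a shift operator for the Dunkl--Cherednik operators, and rank one was studied in \cite{vHvP24,vHS24}. The general result, for all linear characters and including the $q$-case, is due to van Horssen and van Pruijssen \cite{vHvP26}. Building on Felder and Veselov \cite{FeVe94}, they symmetrize, apply the shift principle, and project onto an eigenline. Their projection comes from inverting a matrix of size $|W|$ and controlling its minors. This matrix is made of harmonic polynomials, as in \cite[Lem.~3.9]{Opd95}, or of the Steinberg basis in the $q$-case. They obtain one operator for each weight, merge these into a single operator, and deduce the transmutation property from its action.

\subsection{Main results}
We reprove the two main theorems of \cite{vHvP26}. The notation is explained in Section~\ref{sec:background}. In both settings a commutative algebra $B$ acts on the group algebra $A=\bbC[P]$ of a weight lattice by Cherednik operators $D_p(k)$, $p\in B$. The joint eigenfunctions are the non-symmetric polynomials $E_\mu(k)$, $\mu\in P$.

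\begin{definition}
A differential-reflection (difference-reflection) operator is a sum $\sum_{w\in W}\calS_w w$, where the $\calS_w$ are differential ($q$-difference) operators with rational coefficients. Such an operator $\calS$ is a non-symmetric shift operator with shift $l$ if it preserves $A$ and has the transmutation property
\[
\calS D_p(k)=D_p(k+l)\calS,\qquad p\in B.
\]
\end{definition}

A linear character $\eps$ of $W$ determines a set of roots $R^\eps$, a weight $\rho_\eps$, and a multiplicity $l=l_\eps$. For $\mu\in P$, let $\lambda$ be the dominant weight in $W\mu$ and let $w$ be the longest element with $w\lambda=\mu$. Put $x=\lambda+\rho(k)$ and $\mu_{\eps,\pm}=w(\lambda\mp\rho_\eps)$.

\begin{alphtheorem}[See Theorem \ref{thm:main}]\label{thm:a}
In the Heckman--Opdam setting, for every $\eps$ and every real multiplicity $k$, there are differential-reflection shift operators $\calG^{(\eps)}_\pm(k)$ with shifts $\pm l$. For all $\mu\in P$, they satisfy
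\begin{equation}\label{eq:shift}
\calG^{(\eps)}_\pm(k)E_\mu(k)=\calH^{(\eps)}_\pm(\mu,k)E_{\mu_{\eps,\pm}}(k\pm l)
\end{equation}
whenever the two polynomials are defined. Writing $\chi_w(\alpha)=1$ if $w\alpha>0$ and $\chi_w(\alpha)=0$ otherwise,
\[
\calH^{(\eps)}_\pm(\mu,k)=\prod_{\alpha\in R^\eps_+}\big((x,\alpha^\vee)\mp k^0(\alpha)-\chi_w(\alpha)\big)\prod_{\beta\in R^0_+\setminus R^\eps}\big((wx,\beta^\vee)-k^0(\beta)\big).
\]
\end{alphtheorem}

\begin{alphtheorem}[See Theorem \ref{thm:main}]\label{thm:b}
In each of the three Macdonald--Koornwinder cases, for every $\eps$ and every real multiplicity $k$, there are difference-reflection shift operators $\calG^{(\eps)}_\pm(k)$ with shifts $\pm l$. For all $\mu\in P$, they satisfy \eqref{eq:shift} whenever the two polynomials are defined, with the explicit shift factors given by \eqref{eq:factor} and \eqref{eq:fb}.
\end{alphtheorem}

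We keep the scheme ``symmetrize, shift, project'' of \cite{vHvP26}, but carry it out differently. The projection is performed by an $n\times n$ determinant of divided differences, where $n$ is the rank. It vanishes where it should because the matrix has an evident kernel vector. So neither harmonic polynomials nor the Pittie--Steinberg theorem are needed, and no fixed-weight operators occur. The transmutation property follows at once, before any shift factor is known, and the shift factors come from a rank-one recursion. A single argument covers both settings and both directions.

The tools are classical. The determinant is the Bezoutian from the duality theory of complete intersections \cite{ScSt75}, and the recursion is the method of intertwiners, see \cite{Che97,Sah00}. The shift principle and the coefficient formulae of Lemma~\ref{lem:coeff} are also known, see \cite[\S\S4--5]{Opd95} and \cite[\S\S5.7--5.8]{Mac03}. We prove them here, so that the only facts about the polynomials that we quote are (F1)--(F3) below. No result of \cite{vHvP26} is used.

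\subsection{Structure}
Section~\ref{sec:background} sets up a common notation for the two theories. The proof occupies Sections~\ref{sec:principle}--\ref{sec:factors}. Section~\ref{sec:properties}, which is not needed for the main theorems, proves the factorization predicted in \cite[Conj.~3.19]{vHvP26}.

\section{Background on Heckman--Opdam and Macdonald--Koornwinder theory}\label{sec:background}

\subsection{Preliminaries on root systems}
Let $R$ be an irreducible, possibly non-reduced, root system in a Euclidean space $\fraka$, with positive system $R_+$, Weyl group $W$, and weight lattice $P$. The reduced system $R^0=\{\alpha\in R\mid 2\alpha\notin R\}$ has the same Weyl group and weight lattice. Let $\alpha_1,\dots,\alpha_n$ be its simple roots and $r_1,\dots,r_n$ the simple reflections. We write $w_0$ for the longest element of $W$, and $\Inv(w)=\{\alpha\in R^0_+\mid w\alpha<0\}$.

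We order $P$ by $\nu\le\lambda\iff\lambda-\nu\in\bbZ_{\ge0}R_+$. For $\mu\in P$, let $\mu_+\in P_+$ be the dominant weight in $W\mu$, and let $w_\mu$ be the longest element with $w_\mu\mu_+=\mu$. For $\lambda\in P_+$ and $w\in W$,
\begin{equation}\label{eq:longest}
w=w_{w\lambda}\iff \alpha_i\in\Inv(w)\text{ for all $i$ with }(\lambda,\alpha_i)=0.
\end{equation}
Call $\mu\to r_i\mu$ a \emph{step} if $(\mu,\alpha_i)>0$. Every element of $W\lambda$ lies on a chain of steps from $\lambda$ to $w_0\lambda$. In a step, we have $w_{r_i\mu}=r_iw_\mu$ and $\Inv(w_{r_i\mu})=\Inv(w_\mu)\sqcup\{w_\mu^{-1}\alpha_i\}$.

For a linear character $\eta$ of $W$, put
\[
R^\eta=\{\alpha\in R^0\mid\eta(r_\alpha)=-1\},\qquad \rho_\eta=\tfrac12\sum_{\alpha\in R^\eta_+}\alpha .
\]
Then $(\rho_\eta,\alpha_i^\vee)$ is $1$ if $\alpha_i\in R^\eta$ and $0$ otherwise. We regard $A=\bbC[P]$ as a space of functions on the compact torus $\bbT$ dual to $P$. The orbit sums $m_\nu$, $\nu\in P_+$, form a basis of $A^W$.

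\subsection{The two settings}
Each setting supplies an algebra $B$ of functions on $\fraka$ that separates points, together with the following data. Throughout, $\gamma_{\alpha,k}=N_{\alpha,k}/(1-e^\alpha)$.

\medskip\noindent\textbf{Heckman--Opdam (HO).}
Here $k$ is a real $W$-invariant function on $R$. Put $k^0(\alpha)=k(\alpha)+\frac12k(\alpha/2)$, where $k$ is zero outside $R$, and $\rho(k)=\frac12\sum_{\alpha\in R_+}k(\alpha)\alpha$. The algebra $B$ consists of the polynomial functions on $\fraka$, and $p\mapsto D_p(k)$ is the homomorphism that sends $(\cdot,\xi)$ to
\[
T_\xi(k)=\partial_\xi+\sum_{\alpha\in R_+}k(\alpha)(\alpha,\xi)\frac{1}{1-e^{-\alpha}}(1-r_\alpha)-(\rho(k),\xi).
\]
For $\alpha\in R^0$, we put
\[
N_{\alpha,k}=1-e^\alpha,\qquad t_\alpha=1,\qquad c_{\alpha,k}(x)=1+\frac{k^0(\alpha)}{(x,\alpha^\vee)},\qquad \pi(x)=\prod_{\alpha\in R^0_+}(x,\alpha^\vee).
\]
The weight functions are $\Delta_k=\nabla_k=\prod_{\alpha\in R}|1-e^\alpha|^{k(\alpha)}$. The multiplicity $l_\eta$ is $1$ on $R^\eta$ and $0$ elsewhere.

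\medskip\noindent\textbf{Macdonald--Koornwinder (MK).}
Let $q\in(0,1)$, and let $(S,S')$ be a pair of affine root systems from \cite[(1.4.1)--(1.4.3)]{Mac03}, with dual real multiplicities $k,k'$. We take $R$ and $R'$ to be the sets of roots of $S$ and $S'$ that vanish at the origin. Macdonald's lattices $L,L'$ are then the weight lattices $P,P'$ of $R,R'$. We list the three cases, each with an auxiliary multiplicity $d$ on $S$.
\begin{enumerate}[\bfseries C{a}se 1:]
\item $R$ is reduced, $S=R+\bbZ$, $S'=R^\vee+\bbZ$, $k'(\alpha^\vee+r)=k(\alpha+r)$, and $d=1$.
\item $R$ is reduced, $S=S'=\bigcup_{\alpha\in R}(\alpha+\frac12|\alpha|^2\bbZ)$, $k'=k$, and $d(\alpha+r)=\frac12|\alpha|^2$.
\item $S=S'$ is of type $(C_n^\vee,C_n)$, and $R$ is of type $BC_n$. The values of $k$ at $\epsilon_i$, $2\epsilon_i$, $\epsilon_i+\frac12$, $2\epsilon_i+1$, $\epsilon_i\pm\epsilon_j$ are $k_1,\dots,k_5$. We have $k'_{1,2}=\frac12(k_1+k_2\pm(k_3+k_4))$, $k_5'=k_5$, and $d=(1,1,0,0,1)$.
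\end{enumerate}
The multiplicity $l_\eta$ equals $d(a)$ at $a\in S$ if $\eta$ is $-1$ on the reflection in the gradient of $a$, and it is $0$ otherwise. It plays the role of $l^\wedge$ in \cite{vHvP26}. Put $\rho(k)=\frac12\sum k'(a')a'^\vee$, summed over the indivisible roots $a'\in R'_+$. This is Macdonald's $\rho_{k'}$.

We use the convention $e^{a+r}=q^re^a$. For $a\in S$ with $2a\notin S$, put $t_a=q^{k(a)+k(a/2)}$ and
\[
N_{a,k}=\begin{cases}1-q^{k(a)}e^a&\text{if }a/2\notin S;\\ (1-q^{k(a/2)}e^{a/2})(1+q^{k(a)}e^{a/2})&\text{if }a/2\in S.\end{cases}
\]
The weight function $\nabla_k$ is the product of the $\gamma_{a,k}^{-1}$ over all such $a$ with $a(0)\ge0$. The weight function $\Delta_k$ is the same product with the negative roots of $R^0$ left out.

Finally, $B=\bbC[P']$, with $e^{\lambda'}(x)=q^{(\lambda',x)}$, and $D_{e^{\lambda'}}(k)$ is the Cherednik operator $Y^{-\lambda'}(k)$. For $\alpha\in R^0$, let $\alpha'\in R'^0$ be the root positively proportional to $\alpha$, and put
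\[
c_{\alpha,k}=\gamma_{\alpha',k'},\qquad \pi=\prod_{\alpha\in R^0_+}(e^{\alpha'/2}-e^{-\alpha'/2}).
\]

\begin{assumption}\label{ass:positive}
Until the last part of the proof of Theorem~\ref{thm:main}, the multiplicities at which polynomials and operators are taken have only positive values.
\end{assumption}

The following identities are read off from the definitions, in both settings. We have $c_{w\alpha,k}(wx)=c_{\alpha,k}(x)$ and $c_{-\alpha,k}(x)=c_{\alpha,k}(-x)$. Moreover,
\begin{gather}
\gamma_{\alpha,k}+\gamma_{-\alpha,k}=c_{\alpha,k}+c_{-\alpha,k}=1+t_\alpha,\qquad \rho(k+l_\eta)=\rho(k)+\rho_\eta,\label{eq:basic}\\
c_{-\alpha_i,k}(\lambda+\rho(k))=0\quad\text{if }(\lambda,\alpha_i)=0,\label{eq:zero}\\
\Delta_k=\nabla_k\prod_{\alpha\in R^0_+}\gamma_{-\alpha,k},\qquad \nabla_{k+l_\eta}=\nabla_k\prod_{\alpha\in R^\eta}N_{\alpha,k}.\label{eq:weights}
\end{gather}
For MK the last identity is a telescoping product. Indeed, adding $l_\eta$ to $k$ turns $N_{a,k}$ into $N_{a+s,k}$ for $a\in\alpha+s\bbZ$ and $\alpha\in R^\eta$, and it leaves the other $N_{a,k}$ unchanged. Here $s=d(\alpha)$, except that $s=2$ for the long roots in Case~3.

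Both weight functions are continuous on $\bbT$, and $\nabla_k$ is $W$-invariant and positive almost everywhere. We put $(f,g)_k=\int_\bbT f\bar g\,\Delta_k$, where the bar is complex conjugation. The symmetric polynomial $P_\nu(k)$ is the unique element of $m_\nu+\sum_{\nu'<\nu}\bbC m_{\nu'}$ that is orthogonal to these $m_{\nu'}$ with respect to $\nabla_k$.

\subsection{Non-symmetric polynomials and the Hecke algebra}
Write $t_i=t_{\alpha_i}$. The operators
\[
\sfT_i=t_i+\gamma_{\alpha_i,k}(r_i-1)
\]
preserve $A$ and satisfy the braid relations and $(\sfT_i-t_i)(\sfT_i+1)=0$. For HO they are the $r_i$, and for MK they are $t_i^{1/2}$ times the operators $T_i$ of \cite[\S4.3]{Mac03}. Define $\sfT_w$ and $t_w$ as products along a reduced word for $w$, and put
\[
I_i(y)=\sfT_i-t_i+c_{\alpha_i,k}(y),\qquad r_k(\mu)=w_\mu(\mu_++\rho(k)).
\]
As $\rho(k)$ is strictly dominant, the points $r_k(\mu)$ are regular and pairwise distinct. We quote three standard facts.

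\begin{enumerate}[(F1)]
\item The polynomial $E_\mu(k)-e^\mu$ is a combination of monomials $e^\nu$ with $\nu_+<\mu_+$, or with $\nu_+=\mu_+$ and $\nu>\mu$. The $D_p(k)$ are triangular in the same sense. We have $(E_\mu(k),e^\nu)_k=0$ if $\nu_+<\mu_+$, and
\[
D_p(k)E_\mu(k)=p(r_k(\mu))E_\mu(k),\qquad p\in B.
\]
See \cite[\S2]{Opd95} and \cite[\S5.2]{Mac03}.

\item If $(\mu,\alpha_i)=0$, then $\sfT_iE_\mu(k)=t_iE_\mu(k)$. If $\mu\to r_i\mu$ is a step, then
\[
E_{r_i\mu}(k)=I_i(r_k(\mu))E_\mu(k).
\]
For MK, see \cite[(5.4.1)--(5.4.3)]{Mac03}. For HO, this follows from (F1) and the graded Hecke algebra relation $r_iT_\xi-T_{r_i\xi}r_i=-k^0(\alpha_i)(\alpha_i,\xi)$, as in \cite[\S5]{Sah00}.

\item For a standard parabolic subgroup $W_J$ with positive roots $R_{J,+}\subset R^0_+$,
\[
\sum_{u\in W_J}\prod_{\alpha\in R_{J,+}}\gamma_{u\alpha,k}=\sum_{u\in W_J}\prod_{\alpha\in R_{J,+}}c_{u\alpha,k}=\sum_{u\in W_J}t_u .
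\]
This is Macdonald's identity \cite{Mac72}, \cite[(5.1.36)]{Mac03}. The HO version is the limit $q\to1$ of Case~1 for $(R^0,k^0)$.
\end{enumerate}

By \eqref{eq:basic} and the quadratic relation, $I_i(-y)I_i(y)$ is a scalar. So (F2) gives, for every step,
\begin{equation}\label{eq:back}
I_i(-r_k(\mu))E_{r_i\mu}(k)\in\bbC E_\mu(k).
\end{equation}
Hence $\sfT_i$ preserves the span of $E_\mu(k)$ and $E_{r_i\mu}(k)$ for every $\mu$. In particular, it preserves the space $A_\lambda(k)$ spanned by the $E_\mu(k)$ with $\mu\in W\lambda$.

For a character $\eta$, let $\eta_i=t_i$ if $\eta(r_i)=1$ and $\eta_i=-1$ otherwise. Put
\[
A^\eta(k)=\{f\in A\mid \sfT_if=\eta_if\text{ for all }i\},\qquad
U_\eta(k)=\sum_{w\in W}\Big(\prod_{\alpha\in R^\eta_+\setminus\Inv(w)}(-t_\alpha)\Big)\sfT_w .
\]
Pairing $w$ with $r_iw$, or with $wr_i$, shows that $\sfT_iU_\eta(k)=U_\eta(k)\sfT_i=\eta_iU_\eta(k)$.

\section{Shift operators for the non-symmetric polynomials}

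\subsection{The shift principle}\label{sec:principle}
For a character $\eta$, put
\[
\delta_{\eta,k}=e^{-\rho_\eta}\prod_{\alpha\in R^\eta_+}N_{\alpha,k},\qquad F^\eta_\lambda(k)=\delta_{\eta,k}P_{\lambda-\rho_\eta}(k+l_\eta),
\]
with the convention that $F^\eta_\lambda(k)=0$ if $\lambda-\rho_\eta\notin P_+$. We abbreviate $\delta=\delta_{\eta,k}$ in this subsection.

\begin{lemma}\label{lem:divide}
We have $A^\eta(k)=\delta A^W$.
\end{lemma}

\begin{proof}
Note that $\sfT_i-t_i=\gamma_{\alpha_i,k}(r_i-1)$ and $\sfT_i+1=\gamma_{\alpha_i,k}r_i+\gamma_{-\alpha_i,k}$. For $f\ne0$, the equation $\sfT_if=\eta_if$ therefore says that $r_if/f$ is $1$ if $\eta(r_i)=1$, and is $e^{\alpha_i}N_{-\alpha_i,k}/N_{\alpha_i,k}$ otherwise. In both cases this value is $r_i\delta/\delta$. So $f\in A^\eta(k)$ if and only if $f/\delta$ is $W$-invariant.

It remains to see that $f/\delta$ then lies in $A$. For HO, we have $r_\alpha f=-f$ for all $\alpha\in R^\eta_+$, so $f$ is divisible by each of the pairwise coprime elements $1-e^\alpha$. For MK, we have $f/\delta=w_0f/w_0\delta$. Here $\delta$ and $w_0\delta$ are coprime, because $N_{\alpha,k}$ is a polynomial in $e^{\alpha}$ or $e^{\alpha/2}$ that vanishes only where $|e^\alpha|>1$.
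\end{proof}

\begin{proposition}[Shift principle]\label{prop:principle}
For $\lambda\in P_+$, we have $A_\lambda(k)\cap A^\eta(k)=\bbC F^\eta_\lambda(k)$. If $\lambda-\rho_\eta\in P_+$, then $E_{w_0\lambda}(k)$ has coefficient $1$ in $F^\eta_\lambda(k)$.
\end{proposition}

\begin{proof}
By \eqref{eq:weights}, we have $|\delta|^2\Delta_k=\nabla_{k+l_\eta}\prod_{\alpha\in R^0_+}\gamma_{-\alpha,k}$ on $\bbT$. Averaging over $W$ and using (F3), we get
\begin{equation}\label{eq:isometry}
(\delta g,\delta h)_k=\Big(\frac1{|W|}\sum_{w\in W}t_w\Big)\int_\bbT g\bar h\,\nabla_{k+l_\eta},\qquad g,h\in A^W.
\end{equation}
The exponents of $\delta$ are among the sums $\frac12\sum_{\alpha\in R^\eta_+}s_\alpha\alpha$ with $s_\alpha=\pm1$, where $s_\alpha=0$ is also allowed if $\alpha/2\in R$. These sums form a $W$-stable set bounded above by $\rho_\eta$. Hence $\delta m_\nu$ involves only monomials $e^\mu$ with $\mu_+\le\nu+\rho_\eta$, and its lowest term is $e^{w_0(\nu+\rho_\eta)}$.

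Now let $\delta g\in A_\lambda(k)$ with $g\in A^W$. If $\nu$ is maximal among the weights for which $m_\nu$ occurs in $g$, then $e^{w_0(\nu+\rho_\eta)}$ occurs in $\delta g$. So $g$ is a combination of the $m_\nu$ with $\nu\le\lambda-\rho_\eta$. For $\nu<\lambda-\rho_\eta$, (F1) gives $(\delta g,\delta m_\nu)_k=0$. By \eqref{eq:isometry} and the positivity of $\nabla_{k+l_\eta}$, it follows that $\delta g\in\bbC F^\eta_\lambda(k)$. With Lemma~\ref{lem:divide}, this proves one inclusion. It is an equality for every $\lambda$ because
\[
\bigoplus_{\lambda}\big(A_\lambda(k)\cap A^\eta(k)\big)=A^\eta(k)=\delta A^W=\bigoplus_\lambda\bbC F^\eta_\lambda(k).
\]
Finally, by (F1), the coefficient of $E_{w_0\lambda}(k)$ in an element of $A_\lambda(k)$ equals that of $e^{w_0\lambda}$.
\end{proof}

\subsection{Non-symmetric shift operators}\label{sec:operators}
We view the elements of $B\otimes B$ as functions on $\fraka\times\fraka$.

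\begin{lemma}[Bezoutian]\label{lem:bezout}
There is an element $\frakb\in B\otimes B$ such that, for all $x\in\fraka$,
\[
\frakb(x,x)=\pi(x),\qquad \frakb(y,x)=0\quad\text{if }y\in Wx\text{ and }y\ne x.
\]
\end{lemma}

\begin{proof}
For HO, let $z_1,\dots,z_n$ be linear coordinates and $f_1,\dots,f_n\in B^W$ basic invariants. For MK, let $z_j=e^{\omega_j'}$, where the $\omega'_j$ are the fundamental weights of $P'$, and let $f_j$ be the orbit sum of $\omega_j'$. In both cases $\pi=u\det(\partial f_i/\partial z_j)$ for a unit $u$ of $B$. For HO this is \cite[\S3.13]{Hum90}. For MK, the determinant $\det(z_j\,\partial f_i/\partial z_j)$ is anti-invariant with highest term $z_1\cdots z_n$, so it is the Weyl denominator $\pi$, cf.~\cite[\S8]{Ste65}.

Changing one variable at a time, we can write
\[
f_i(y)-f_i(x)=\sum_{j=1}^n a_{ij}(y,x)\big(z_j(y)-z_j(x)\big)
\]
with divided differences $a_{ij}\in B\otimes B$ satisfying $a_{ij}(x,x)=(\partial f_i/\partial z_j)(x)$. Take $\frakb=(1\otimes u)\det(a_{ij})$. If $y\in Wx$ and $y\ne x$, then $(z_j(y)-z_j(x))_j$ is a non-zero vector in the kernel of $(a_{ij}(y,x))$.
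\end{proof}

To handle both directions together, fix two characters $\eta,\zeta$ and put $\kappa=k+l_\eta-l_\zeta$. Writing $\frakb=\sum_jp_j\otimes p_j'$, we define
\begin{equation}\label{eq:def}
\Phi=\frac{\delta_{\zeta,\kappa}}{\delta_{\eta,k}}\,U_\eta(k),\qquad
\calG^{\eta,\zeta}(k)=\sum_jD_{p_j}(\kappa)\,\Phi\,D_{p_j'}(k).
\end{equation}
By its form, $\calG^{\eta,\zeta}(k)$ is a differential-reflection operator for HO and a difference-reflection operator for MK. For $\lambda\in P_+$, put $\lambda^*=\lambda-\rho_\eta+\rho_\zeta$. Since $k+l_\eta=\kappa+l_\zeta$, we have
\begin{equation}\label{eq:star}
\frac{\delta_{\zeta,\kappa}}{\delta_{\eta,k}}F^\eta_\lambda(k)=F^\zeta_{\lambda^*}(\kappa),\qquad \lambda^*+\rho(\kappa)=\lambda+\rho(k).
\end{equation}

\begin{proposition}\label{prop:transmutation}
The operator $\calG^{\eta,\zeta}(k)$ is a non-symmetric shift operator with shift $l_\eta-l_\zeta$. It sends $E_\mu(k)$ to $\pi(r_k(\mu))$ times the component of $\Phi E_\mu(k)$ in the $r_k(\mu)$-eigenspace of the $D_p(\kappa)$.
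\end{proposition}

\begin{proof}
Let $\lambda=\mu_+$. The element $U_\eta(k)E_\mu(k)$ lies in $A_\lambda(k)\cap A^\eta(k)$. By Proposition~\ref{prop:principle} and \eqref{eq:star}, $\Phi E_\mu(k)$ is thus a multiple of $F^\zeta_{\lambda^*}(\kappa)$. So it is a sum $\sum_\nu b_\nu E_\nu(\kappa)$ over weights $\nu$ with $r_\kappa(\nu)\in Wr_k(\mu)$. By (F1),
\[
\calG^{\eta,\zeta}(k)E_\mu(k)=\sum_\nu\frakb\big(r_\kappa(\nu),r_k(\mu)\big)\,b_\nu E_\nu(\kappa),
\]
and Lemma~\ref{lem:bezout} gives the second claim. Hence $\calG^{\eta,\zeta}(k)$ maps each $E_\mu(k)$ to an element of $A$ with the same eigenvalues. This is the transmutation property.
\end{proof}

\begin{remark}
By Cramer's rule, $(z_j\otimes1-1\otimes z_j)\frakb$ lies in the ideal generated by the $f_i\otimes1-1\otimes f_i$. So \eqref{eq:def} turns any $B^W$-linear map $\Phi$ into a $B$-linear one. In this light it is an instance of the averaging operator for Frobenius extensions, cf.~\cite{Hig55}.
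\end{remark}

\subsection{Shift factors}\label{sec:factors}
Put $C^\eta_{\alpha,k}(y)=\eta(r_\alpha)\,c_{\alpha,k}(\eta(r_\alpha)y)$. By \eqref{eq:basic}, substituting $\eta_i$ for $\sfT_i$ in $I_i(y)$ gives $C^\eta_{\alpha_i,k}(y)$.

\begin{lemma}\label{lem:coeff}
Let $\lambda\in\rho_\eta+P_+$ and $x=\lambda+\rho(k)$. For $\mu\in W\lambda$, define $u(\mu)$ and $v(\mu)$ by $U_\eta(k)E_\mu(k)=u(\mu)F^\eta_\lambda(k)$ and $F^\eta_\lambda(k)=\sum_\mu v(\mu)E_\mu(k)$. Then
\[
u(\mu)=\prod_{\alpha\in\Inv(w_\mu)}C^\eta_{\alpha,k}(x),\qquad v(\mu)=\prod_{\alpha\in R^0_+\setminus\Inv(w_\mu)}C^\eta_{\alpha,k}(-x).
\]
\end{lemma}

\begin{proof}
Let $\mu\to r_i\mu$ be a step, let $\alpha=w_\mu^{-1}\alpha_i$ be the new inversion, and put $y=w_\mu x$. Applying $U_\eta(k)$ to (F2) gives
\[
u(r_i\mu)=C^\eta_{\alpha,k}(x)\,u(\mu).
\]
Next, $I_i(-y)F^\eta_\lambda(k)=C^\eta_{\alpha,k}(-x)F^\eta_\lambda(k)$. Comparing the coefficients of $E_{r_i\mu}(k)$ by means of (F2) and \eqref{eq:back} gives
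\[
v(\mu)=C^\eta_{\alpha,k}(-x)\,v(r_i\mu).
\]
As $v(w_0\lambda)=1$, it only remains to compute $u(\lambda)$, the coefficient of $E_{w_0\lambda}(k)$ in $U_\eta(k)E_\lambda(k)$.

Let $W_J$ be the stabilizer of $\lambda$. Then $\Inv(w_\lambda)=R_{J,+}$, and $\eta$ is trivial on $W_J$. Let $\sigma\in W_J$, and let $w$ be the shortest element of $wW_J$. By (F2), $\sfT_{w\sigma}E_\lambda(k)$ equals $t_\sigma E_{w\lambda}(k)$ plus a combination of the $E_{w'\lambda}(k)$ with $w'$ shorter than $w$. So only the coset $w_0W_J$ contributes to $u(\lambda)$, and on this coset the coefficients of $U_\eta(k)$ are $1$. With (F3), we find
\[
u(\lambda)=\sum_{\sigma\in W_J}t_\sigma=\sum_{\sigma\in W_J}\prod_{\alpha\in R_{J,+}}c_{\sigma\alpha,k}(x)=\prod_{\alpha\in R_{J,+}}c_{\alpha,k}(x).
\]
The last equality holds by \eqref{eq:zero}, since for $\sigma\ne1$ the set $\sigma R_{J,+}$ contains some $-\alpha_i$ with $(\lambda,\alpha_i)=0$.
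\end{proof}

\begin{theorem}\label{thm:main}
For every real multiplicity $k$, the operator $\calG^{\eta,\zeta}(k)$ is a non-symmetric shift operator with shift $l_\eta-l_\zeta$. For $\mu\in P$, put $\lambda=\mu_+$, $w=w_\mu$, $x=\lambda+\rho(k)$, and $\mu^*=w\lambda^*$. Then
\[
\calG^{\eta,\zeta}(k)E_\mu(k)=\calH^{\eta,\zeta}(\mu,k)E_{\mu^*}(\kappa)
\]
whenever the two polynomials are defined, where
\begin{equation}\label{eq:factor}
\calH^{\eta,\zeta}(\mu,k)=\pi(wx)\prod_{\alpha\in\Inv(w)}C^\eta_{\alpha,k}(x)\prod_{\alpha\in R^0_+\setminus\Inv(w)}C^\zeta_{\alpha,\kappa}(-x).
\end{equation}
\end{theorem}

\begin{proof}
First let $k$ and $\kappa$ be positive. By Proposition~\ref{prop:transmutation}, we need the $wx$-component of $\Phi E_\mu(k)$. If $\lambda-\rho_\eta\in P_+$ and $w=w_{\mu^*}$, then $r_\kappa(\mu^*)=wx$. The claim then follows from \eqref{eq:star} and Lemma~\ref{lem:coeff}, using $u$ for $(\eta,k)$ and $v$ for $(\zeta,\kappa)$. In the two remaining cases, both sides vanish.
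\begin{enumerate}[(i)]
\item Suppose that $\lambda-\rho_\eta\notin P_+$, so that $\Phi E_\mu(k)=0$. There is an $\alpha_i\in R^\eta$ with $(\lambda,\alpha_i)=0$. It lies in $\Inv(w)$ by \eqref{eq:longest}, and $C^\eta_{\alpha_i,k}(x)=0$ by \eqref{eq:zero}.
\item Suppose that $\lambda-\rho_\eta\in P_+$ and $w\ne w_{\mu^*}$, so that $wx$ is not of the form $r_\kappa(\nu)$. By \eqref{eq:longest}, there is an $\alpha_i\notin\Inv(w)$ with $(\lambda^*,\alpha_i)=0$. Then $\zeta(r_i)=1$ because $\lambda^*-\rho_\zeta\in P_+$, and $C^\zeta_{\alpha_i,\kappa}(-x)=0$ by \eqref{eq:zero}.
\end{enumerate}

We now drop Assumption~\ref{ass:positive}. The operators $\sfT_i$ and $D_p(k)$ send a given monomial into a fixed finite-dimensional subspace of $A$, with coefficients entire in $k$. The same is true of $\delta_{\eta,k}^{-1}U_\eta(k)$. Indeed, $\delta_{\eta,k}$ has lowest term $e^{-\rho_\eta}$, so $\delta_{\eta,k}^{-1}U_\eta(k)e^\mu$ expands as a formal series with entire coefficients. For positive $k$ this series lies in the span of the $m_\nu$ with $\nu\le\mu_+-\rho_\eta$, by Proposition~\ref{prop:principle}, and hence it does so for all $k$. Therefore $\calG^{\eta,\zeta}(k)$ always preserves $A$, and the transmutation property extends by analyticity.

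The polynomials $E_\mu(k)$ are meromorphic in $k$ by (F1), and they are defined wherever they have no pole. The factor \eqref{eq:factor} is entire, because $\pi$ cancels the denominators. So the formula for the action extends as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:a} and \ref{thm:b}]
Take
\begin{equation}\label{eq:fb}
\calG^{(\eps)}_+=\calG^{\eps,\triv},\quad \calH^{(\eps)}_+=\calH^{\eps,\triv},\qquad
\calG^{(\eps)}_-=\eps(w_0)\calG^{\triv,\eps},\quad \calH^{(\eps)}_-=\eps(w_0)\calH^{\triv,\eps}.
\end{equation}
For HO, distribute the factors of $\pi(wx)$ over the two products in \eqref{eq:factor}. Each $\alpha\in R^\eps_+$ then contributes $\pm\big((x,\alpha^\vee)\mp k^0(\alpha)-\chi_w(\alpha)\big)$. Any other $\alpha\in R^0_+$ contributes $(wx,\beta^\vee)-k^0(\beta)$, where $\beta$ is the positive one of the roots $\pm w\alpha$. Since $\eps(w_0)=(-1)^{|R^\eps_+|}$, this gives the stated formula.
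\end{proof}

\begin{remark}
The polynomials $E_\mu(k)$ have no pole at $k$ when the points $r_k(\nu)$, $\nu\in P$, are distinct. This is the case under the running assumptions of \cite{vHvP26}. In the notation of that paper, $w_\mu=\overline{v}(\mu)w_\lambda$ and $\mathbf{c}_{a',\pm k'}(x)=t_\alpha^{-1/2}c_{\alpha,k}(\pm x)$, where $a'$ is the indivisible root along $\alpha'$. Our shift factors therefore agree with those of \cite[Cor.~3.14, Cor.~4.20]{vHvP26}, up to a non-zero constant independent of $\mu$, and so do the operators. Here $\overline{v}(\mu)$ in the prefactors of these corollaries is to be read as $\overline{v}(\mu)w_\lambda$, in accordance with \cite[Prop.~3.10, Prop.~4.17]{vHvP26}.
\end{remark}

\begin{example}
Let $n=1$. For HO, take $z=(\cdot,\alpha_1^\vee)$ and $f_1=z^2$. For MK, take $z=e^{\omega_1'}$ and $f_1=z+z^{-1}$. Then $\frakb$ equals $\frac12(z\otimes1+1\otimes z)$ and $1\otimes z-z^{-1}\otimes1$, respectively, so that \eqref{eq:def} becomes
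\[
\tfrac12\big(T_{\alpha_1^\vee}(\kappa)\Phi+\Phi T_{\alpha_1^\vee}(k)\big)\qquad\text{and}\qquad \Phi Y^{-\omega_1'}(k)-Y^{\omega_1'}(\kappa)\Phi .
\]
\end{example}

\subsection{A factorization property}\label{sec:properties}
Allowing arbitrary pairs $(\eta,\zeta)$ provides a second operator with the same shift. Comparing the two proves the factorization in \cite[Conj.~3.19]{vHvP26}. We do not address the other part of that conjecture, which asserts that the first factor generates all shift operators with this shift.

\begin{proposition}
In the HO setting, suppose that $k^0>0$ and $(k\pm l_\eps)^0>0$. Then there is a non-symmetric shift operator $\tilde\calG$ with shift $\pm l_\eps$ such that
\[
\calG^{(\eps)}_\pm(k)=\tilde\calG\prod_{\beta\in R^0_+\setminus R^\eps}\big(T_{\beta^\vee}(k)-k^0(\beta)\big).
\]
\end{proposition}

\begin{proof}
Let $(\eta,\zeta)$ be $(\eps,\triv)$ or $(\triv,\eps)$, and put $\eps'=\eps\cdot\sgn$. As $l_\sgn=l_\eps+l_{\eps'}$, the operators $\calG=\calG^{\eta,\zeta}(k)$ and $\calG'=\calG^{\eta\eps',\zeta\eps'}(k)$ have the same shift. For $s=\pm1$, put
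\[
p_s=\prod_{\beta\in R^0_+\setminus R^\eps}s\big((\cdot,\beta^\vee)-sk^0(\beta)\big).
\]
In \eqref{eq:factor}, the roots in $R^\eps$ contribute equally to the two shift factors. The other roots contribute $p_1(r_k(\mu))$ and $p_{-1}(r_k(\mu))$, respectively. Hence $\calG D_{p_{-1}}(k)=\calG'D_{p_1}(k)$.

The differential-reflection operators act faithfully on $A$. They form a free right $B$-module, because $T_\xi(k)-\partial_\xi$ has order zero, so that the $wD_p(k)$, with $w\in W$ and $p$ a monomial, are a basis over the rational functions. Since $p_1$ and $p_{-1}$ are coprime, we conclude that $\calG=\tilde\calG D_{p_1}(k)$ for some $\tilde\calG$. Cancelling $p_1$ shows that $\tilde\calG$ inherits the transmutation property.

Finally, $\tilde\calG$ preserves $A$ because $D_{p_1}(k)$ is invertible on $A$. Indeed, suppose that $(r_k(\mu),\beta^\vee)=k^0(\beta)$ for some $\beta\in R^0_+$. Then $\alpha=w_\mu^{-1}\beta$ is positive. As $(\rho(k),\alpha^\vee)\ge k^0(\alpha)$, with equality only for simple roots, $\alpha$ is simple and orthogonal to $\mu_+$. This contradicts \eqref{eq:longest}.
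\end{proof}

\end{document}
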